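# Amortized Connectivity in the Bounded-Space Dynamic Model: A Tight Lower Bound and Faster Algorithms

Claude

*Autonomous unpublished manuscript*

## Abstract

We study incremental $s$–$t$ connectivity in the model of Aryanfard, Henzinger, Kuszmaul, Nogler and Vassilevska Williams, where an algorithm has $S$ words of memory and read-only access to the current $n$-vertex graph. They placed the amortized time per insertion between $\widetilde\Omega(\sqrt{n/S})$ and $\widetilde O(n/S)$ with adjacency lists, and between $\widetilde\Omega(n\sqrt{n/S})$ and $\widetilde O(n^2/S)$ with an adjacency matrix. We improve both sides.

- With adjacency lists, whose order may change between updates, amortized time $\widetilde\Omega(\min\{n/S,\sqrt n\})$ is necessary. This closes the gap for $S\ge\sqrt n$.
- For every $\varepsilon>0$, $O(n^\varepsilon)$ words suffice for amortized time $O(n^{11/6+\varepsilon})$ with a matrix, and $O(k^{5/6}n^{\varepsilon})$ over $k$ insertions with lists. Both bounds beat the lower bounds for fully dynamic algorithms.
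- If only the memory kept between updates is charged, $O(1)$ words suffice for amortized time $O(n^{1/2+\varepsilon})$ with lists. Under this measure, $\min\{n/S,\sqrt n\}$ is the right exponent for every $S$.

## 1 Introduction

Undirected $s$–$t$ connectivity is a standard test problem for time–space tradeoffs. On a static read-only graph, a random walk solves it in logarithmic space [AKLLR79], and storing landmark vertices trades extra space for time [BKRU94, Fei97, Kos13]. On a growing graph, a disjoint-set structure needs almost no time per insertion, but it occupies $\Theta(n)$ words [Tar75].

Aryanfard et al. [AHKNV26] recently joined these two settings. In their model an algorithm with $S\ll n$ words may probe the current graph, and it must keep the answer for one fixed pair up to date. Their main algorithm handles an insertion in amortized time $\widetilde O(n/S)$ with adjacency lists and $\widetilde O(n^2/S)$ with an adjacency matrix. These bounds match their lower bounds for algorithms that also handle deletions. Without deletions, their lower bounds are smaller by a factor of $\sqrt{n/S}$. This leaves the following question.

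> *What is the amortized cost of an insertion, and can an algorithm profit from the absence of deletions?*

We find that the answer depends on the amount of memory. With lists and $S\ge\sqrt n$, the algorithm of [AHKNV26] is optimal. With little memory, it can be beaten by a polynomial factor.

### 1.1 The Dynamic Oracle Model

The input is an initially empty simple graph on $[n]$ with terminals $s,t$. Edges arrive one at a time. While processing an insertion, the algorithm may probe the graph as it was before that insertion. It then reports whether $s$ and $t$ are connected in the new graph.

In the *list model*, a probe returns the degree of a vertex or its $j$th neighbor. In the *matrix model*, a probe tests one pair for adjacency. Words have $\Theta(\log n)$ bits. Amortized time $T$ means that the first $k$ insertions cost at most $kT$, for every $k$.

As in [AHKNV26], the adversary chooses the order of the adjacency lists. The order is fixed during an update and may differ from one update to the next. We regard the insertions and the orders as chosen in advance.

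The *space* of an algorithm counts all of its writable memory. Its *persistent memory* counts only what it keeps between updates.

### 1.2 Our Results

**Theorem 1 (Amortized lower bound, list model).** *There is a constant $c>0$ such that the following holds for $1\le B\le cn$. Consider a randomized incremental algorithm in the list model that has $B$ bits of persistent memory and, on every input, gives only correct answers with probability at least $2/3$. Then it needs $\Omega(\min\{n/B,\sqrt n\})$ amortized probes on sequences of $\Theta(n^2)$ insertions. This applies to probe bounds that hold in expectation or with probability $0.99$.*

The algorithm of [AHKNV26, Theorem 1(c)] works under arbitrary list orders. Hence its bound $\widetilde O(n/S)$ is optimal up to polylogarithmic factors for $\sqrt n\le S\le c'n/\log n$, where $c'>0$ is a constant.

**Theorem 2 (Upper bound in small space).** *For every constant $\varepsilon>0$ there is a randomized incremental algorithm with space $O(n^\varepsilon)$ such that, with high probability, all answers are correct and, for every $k$, the amortized time of the first $k$ insertions is*

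- *$O(n^{1+\varepsilon}\min\{n,k\}^{5/6})$ in the matrix model, and*
- *$O(n^{\varepsilon}k^{5/6})$ in the list model.*

In the matrix model this improves polynomially on $n^2/S$ for $S=n^\alpha$ with any $0<\alpha<1/6$. The same holds in the list model, compared with $n/S$, on sequences of $\Theta(n)$ insertions. Fully dynamic algorithms need $\widetilde\Omega(n^2/S)$ and $\widetilde\Omega(n/S)$ probes, respectively, on sequences of that length [AHKNV26]. So Theorem 2 separates the incremental problem from the fully dynamic one in both models.

**Theorem 3 (Upper bound with small persistent memory).** *For every constant $\varepsilon>0$ there is a randomized incremental algorithm with $O(1)$ words of persistent memory and $O(n^{1/2+\varepsilon})$ temporary words such that, with high probability, all answers are correct and, for every $k$, the amortized time of the first $k$ insertions is*

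- *$O(n^{\varepsilon}\sqrt{\min\{n,k\}})$ in the list model, and*
- *$O(n^{1+\varepsilon}\sqrt{\min\{n,k\}})$ in the matrix model.*

**Comparing the bounds.** The table lists amortized times, ignoring factors $n^\varepsilon$.

| Setting | Bounds in [AHKNV26] | This paper |
|---|---|---|
| List, $S\ge\sqrt n$ | $\sqrt{n/S}$ to $n/S$ | lower bound $n/S$, **tight** |
| List, $n^\varepsilon\le S<\sqrt n$ | $\sqrt{n/S}$ to $n/S$ | lower bound $\sqrt n$; upper bound $k^{5/6}$ |
| Matrix, $S\ge n^\varepsilon$ | $n\sqrt{n/S}$ to $n^2/S$ | upper bound $n^{11/6}$ |
| List, persistent memory $S$ | $\sqrt{n/S}$ to $n/S$ | $\min\{n/S,\sqrt n\}$, **tight for all $S$** |
| Matrix, persistent memory $S$ | $n\sqrt{n/S}$ to $n^2/S$ | upper bound $n^{3/2}$, **tight for $S=n^{o(1)}$** |

**Scope.** A natural conjecture is that, with all memory charged, the optimal bounds are $\min\{n/S,\sqrt n\}$ for lists and $n\sqrt{n/S}$ for a matrix. We prove this only for lists with $S\ge\sqrt n$. Theorem 3 shows that a list lower bound polynomially above $\sqrt n$ would have to exploit the limit on temporary memory. The proof of Theorem 1 needs the lists to be reordered between updates, and we make no claim for lists that keep their order.

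### 1.3 Technical Overview

**Lower bound.** We hide one bit at each position of a dense graph, and each insertion asks for the XOR of two of these bits. After the lists are shuffled, a probe reveals the XOR of a bit chosen by the algorithm with a bit at an almost uniform position. The algorithm knows only $B+r$ bits after $r$ probes, so the second bit is nearly uniform and masks the first. Thus $T$ probes leak only $O(T(B+T)/n)$ bits about the answer.

**Upper bounds.** Insertions that join two components can be charged to the smaller one. The difficulty is to recognize an insertion $uv$ inside a component. We do this by running random walks of length about $\tau$ from $u$ and $v$ and looking for a collision. Four ingredients make this work.

1. For most insertions, the two endpoint distributions overlap. We prove this with a potential that is monotone under insertions.
2. In time about $\tau$, we can move from an endpoint to a landmark from a set of density $1/\tau$. The collision search then takes place in a much smaller set. Together with the first ingredient, this gives Theorem 3.
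3. On average, the two distributions are close in $\ell_2$. This limits the number of useless collisions between two samples from the same side.
4. Collisions can be found without storing the samples. Together with the other three ingredients, this gives Theorem 2.

## 2 Preliminaries

Throughout, $n$ is large. "With high probability" (w.h.p.) means with probability $1-n^{-c}$ for any desired constant $c$, and $C$ denotes a sufficiently large constant. In Section 4 we fix a small constant $\delta>0$, and $\widehat O(\cdot)$ hides factors $n^{O(\delta)}$ with an absolute constant in the exponent. We ignore the polynomially small errors caused by drawing random variables to finite precision.

**Insertions and resistances.** Let $G_i$ be the graph after inserting $u_1v_1,\dots,u_iv_i$, and let $n_k=\min\{n,k\}$. Insertion $i$ is *internal* if $u_i$ and $v_i$ are connected in $G_{i-1}$. In that case $R_i$ denotes their effective resistance in $G_{i-1}$.

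For edge weights $c_{xy}$, put $\mathcal E(f)=\sum_{\{x,y\}}c_{xy}(f(x)-f(y))^2$. The resistance between $x$ and $y$ is the least $R$ such that $(f(x)-f(y))^2\le R\,\mathcal E(f)$ for all $f$. We use standard facts on electrical networks from [LP16].

**Fact 2.1** ([AHKNV26], cumulative resistance lemma). *The internal insertions $i\le k$ satisfy $\sum_i R_i=O(n_k\log^2 n)$.*

**Ports.** To treat both models at once, we give each vertex $x$ a set of $\pi(x)$ *ports*. In the list model $\pi(x)=d(x)+1$, and in the matrix model $\pi(x)=n$. Each neighbor of $x$ is reached by exactly one port, and the remaining ports lead back to $x$. Following a port takes $O(1)$ probes. The *volume* of a vertex set is its number of ports, which is at most $n^2$.

When analyzing the first $k$ insertions, we let $W$ be the set of their endpoints and $V$ its volume in $G_k$. Put $(\Lambda,\nu)=(1,k)$ in the list model and $(\Lambda,\nu)=(n,n_k)$ in the matrix model. Then
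$$|W|\le 2n_k,\qquad \pi\ge\Lambda,\qquad V\le4\Lambda\nu,\qquad n_k\le\nu\le k .$$

**Random walks.** For $1\le\tau\le n^3$, a *$\tau$-walk* repeatedly follows a uniformly random port. Before each step it stops with probability $1/(\tau+1)$. Let $L$ be the Laplacian, and let
$$A=L+\operatorname{diag}(\pi)/\tau,\qquad \Gamma=A^{-1}.$$
All matrices are indexed by $W$. Summing a geometric series shows that a $\tau$-walk from $u$ stops at $x$ with probability
$$\mu_u(x)=\Gamma(u,x)\pi(x)/\tau .$$

We have $A\succeq I/\tau$. The inverse of $L$ plus a positive diagonal matrix is entrywise nonnegative. Writing $A_i,\Gamma_i$ for these matrices in $G_i$, and $b_i=\mathbf 1_{u_i}-\mathbf 1_{v_i}$, we have
$$A_i\succeq A_{i-1}+b_ib_i^{\top}. \tag{1}$$
For internal $i$ we also have $b_i^\top\Gamma_{i-1}b_i\le R_i$. For such $i$ we define, in $G_{i-1}$,
$$\operatorname{ov}_i(\tau)=\sum_x\min\{\mu_{u_i}(x),\mu_{v_i}(x)\},\qquad \Delta_i(\tau)^2=\frac1\tau\sum_x\pi(x)\,(\Gamma b_i)(x)^2 .$$

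**Fact 2.2** ([Nis92]). *For $w\ge\log n$, there is a generator with an $O(w\log n)$-bit seed that fools read-once branching programs of width $2^w$ and length $n^{O(1)}$ with error $n^{-c}$. Each output bit is computable in time and space $(w\log n)^{O(1)}$.*

## 3 Incremental Amortized Lower Bound for the List Model

We prove Theorem 1. As in the incremental lower bound of [AHKNV26], we use a double cover with hidden parities, and we test the algorithm on an edge of random parity.

### 3.1 Construction

Let $d=\lfloor n/4\rfloor$, and let $U,U'$ be disjoint sets of $d$ *positions* each. Each position $x$ has two vertices $x^0,x^1$ and an independent uniform bit $X_x$. The *lift* of a pair $xy$ consists of the two edges
$$\{x^b,\;y^{\,b\oplus X_x\oplus X_y}\},\qquad b\in\{0,1\}.$$
The terminals $s,t$ are the two vertices of one fixed position.

First we insert the lifts of all pairs in $U\times U'$. This creates two components, one containing $s$ and the other containing $t$. The vertex $x^b$ lies in the component numbered $b\oplus X_x$.

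Then we run $M=\lfloor\binom d2/2\rfloor\ge d^2/5$ *rounds*. A round does the following.

1. It picks a uniformly random unused pair $u<v$ in $U$. Let $\beta=X_u\oplus X_v$.
2. For each position $x$, it draws a fresh uniform order of the positions adjacent to $x$. The lists of both $x^0$ and $x^1$ follow this order.
3. It inserts $\{u^0,v^\beta\}$, and then the other edge of the lift.

During all updates other than the first insertion of a round, the lists are sorted by position. The sequence has at most $3d^2$ insertions and never connects $s$ and $t$. Inserting $\{u^0,v^{1\oplus\beta}\}$ instead of $\{u^0,v^\beta\}$ would connect them.

### 3.2 Proof of the Lower Bound

Suppose that, on every input, the algorithm makes at most $T_0$ amortized probes with probability $0.99$. An expected bound implies this at the cost of a factor $100$. Put $T=\lfloor1500T_0\rfloor$. We may assume $T\le d/2$, as otherwise we are done.

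**The experiment.** Run the algorithm up to a uniformly random round. Give it the edge $\{u^0,v^\alpha\}$ for an independent fair bit $\alpha$, and allow it $T$ probes. Guess $\beta=\alpha$ if it answers "not connected" within this budget, and guess $\beta\neq\alpha$ otherwise.

If $\alpha=\beta$, the budget is exceeded with probability at most $0.02$, so the guess is right with probability at least $2/3-0.02$. If $\alpha\ne\beta$, the guess is right with probability at least $2/3$. Overall it is right with probability more than $0.65$. By Fano's inequality, the view of the algorithm has more than $1/16$ bits of mutual information with $\beta$.

**Information before the probes.** Let $\Theta$ consist of the round number, the algorithm's random tape, and all earlier pairs and list orders. It is independent of $X$. Let $Y$ be the $B$-bit memory state, and put $\mathcal F_0=(\Theta,Y,u,v,\alpha)$.

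For a fixed $u$, the $d-1$ bits $X_u\oplus X_v$ with $v\ne u$ are independent. Hence
$$\sum_{v\neq u} I(X_u\oplus X_v;Y\mid\Theta)\le B .$$
Given $\Theta$, the current pair is independent of $(X,Y)$ and uniform over at least half of all pairs. Therefore
$$I(\beta;\mathcal F_0)\le \frac{2B}{d-1}. \tag{2}$$

**Information from the probes.** All degrees are determined by $\Theta$. We may therefore assume that the algorithm makes exactly $T$ neighbor probes, to distinct entries of the position orders. The $r$th probe names a position $x_r$. It reveals a position $y_r$ and the bit $a_r=X_{x_r}\oplus X_{y_r}$. Put $\mathcal F_r=(\mathcal F_{r-1},y_r,a_r)$.

Given $X$ and $\mathcal F_{r-1}$, the position $y_r$ is uniform among the neighbors not yet seen in the order of $x_r$. This set is determined by $\mathcal F_{r-1}$ and has at least $d/2$ elements. So $y_r$ carries no information about $X$, and $I(X;\mathcal F_r)\le B+r$.

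Let $\mathcal C=(\mathcal F_{r-1},\beta,X_{x_r})$. Then $I(X;\mathcal C)\le B+r+1$, and $y_r$ is independent of $X$ given $\mathcal C$. Consequently,
$$\begin{aligned}
I(\beta;\mathcal F_r)-I(\beta;\mathcal F_{r-1})
&=I(\beta;a_r\mid\mathcal F_{r-1},y_r)\;\le\;1-H(X_{y_r}\mid\mathcal C,y_r)\\
&\le\frac2d\sum_y\bigl(1-H(X_y\mid\mathcal C)\bigr)\;\le\;\frac2d\,I(X;\mathcal C)\;\le\;\frac{2(B+r+1)}d .
\end{aligned}$$
Summing over $r$ and adding (2) gives
$$\frac1{16}\le\frac{2B}{d-1}+\frac{2T(B+T+1)}{d}.$$
For $B\le(d-1)/64$ this forces $T(B+T+1)\ge d/64$. Hence $T_0=\Omega(\min\{n/B,\sqrt n\})$. ∎

## 4 Upper Bounds for Incremental Algorithms

Theorems 2 and 3 rest on four lemmas, which we prove in Sections 4.2–4.5. The first two describe the update sequence.

**Lemma 4.1 (Overlap).** *At most $\widehat O\bigl(V/\tau+\sqrt{n_kV/\tau}\bigr)$ internal insertions $i\le k$ have $\operatorname{ov}_i(\tau)<n^{-\delta}$.*

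**Lemma 4.2 (Differences).** *Let $\tau\ge\Lambda$. The internal insertions $i\le k$ whose component in $G_{i-1}$ has volume at least $\tau$ satisfy $\sum_i\Delta_i(\tau)=\widetilde O\bigl(k\,(\tau/\Lambda)^{-1/4}\bigr)$.*

The other two are subroutines that run within a single update.

**Lemma 4.3 (Locating landmarks).** *Given $\tau$ and optionally one distinguished port, we can draw a random set of ports, called landmarks, with a description of polylogarithmic size. It contains the distinguished port. The other ports are included pairwise independently, with a common probability that is $\Theta(1/\tau)$ and at most $1/\tau$.*

*A randomized procedure $\mathtt{Locate}(x)$ uses time $\widehat O(\tau)$ and space $\widehat O(1)$. It returns either a landmark in the component of the port $x$ or $\mathsf{LandmarkFree}$. With high probability over the draw:*

*(a) for every $x$ whose component has a landmark, $\mathtt{Locate}(x)$ returns a landmark w.h.p.;*

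*(b) every landmark $z$ satisfies $\sum_x\Pr[\mathtt{Locate}(x)=z]=\widehat O(\tau)$.*

**Lemma 4.4 (Finding collisions).** *Let $F$ be a function on seeds of $\widehat O(1)$ bits. Some pairs of seeds with equal values are called useful. Suppose that $F$ can be evaluated, and usefulness tested, in time $T$ and space $\widehat O(1)$. Suppose that two independent uniform seeds have equal values with probability $a$ and are useful with probability $g\ge n^{-10}$. Then, without knowing $a$ or $g$, we can find a useful pair in expected time $\widehat O(T\sqrt a/g)$ and space $\widehat O(1)$.*

### 4.1 Proof of Theorems 2 and 3

The algorithm keeps only $s$, $t$ and the current answer between updates. Parallel execution means round-robin time sharing. Each call to $\mathtt{Test}$ or $\mathtt{Collide}$ runs $O(\log n)$ independent copies in parallel. Thus a time bound that holds for one copy with constant probability holds for the call w.h.p.

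**$\mathtt{Test}(x,y)$.** For $\tau=1,2,4,\dots$ up to $n^3$, draw landmarks with a port of $y$ distinguished, and call $\mathtt{Locate}$ on a port of $x$. Answer "connected" if it returns a port of $y$. Answer "not connected" if it returns $\mathsf{LandmarkFree}$. In parallel, do the same with $x$ and $y$ exchanged.

**$\mathtt{Collide}(u,v,\tau)$.** Draw landmarks once. A *sample from $u$* runs a $\tau$-walk from $u$, cut off after $C\tau\log n$ steps, and calls $\mathtt{Locate}$ on a uniform port of its last vertex. Samples from $v$ are defined likewise. Answer "connected" upon finding samples from $u$ and from $v$ that return ports of the same vertex. There are two versions.

- For Theorem 3, store $\widehat O(\sqrt n)$ samples in a table, drawing them alternately from $u$ and $v$.
- For Theorem 2, apply Lemma 4.4. A seed consists of a bit that selects $u$ or $v$, and a seed of Nisan's generator that drives the sample. Its value is the returned landmark, or a tagged copy of the seed if there is none. A pair is useful if it gives the same landmark from different sides.

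**$\mathtt{Update}(u,v)$.** If $s$ and $t$ are already connected, report this. Otherwise:

1. Run $\mathtt{Test}(u,v)$ and $\mathtt{Collide}(u,v,\tau)$, for all powers of two $\tau\le n^3$, in parallel until one of them answers.
2. If $u$ and $v$ are connected, the answer is unchanged.
3. Otherwise, evaluate "$\mathtt{Test}(u,s)$ and $\mathtt{Test}(v,t)$" and "$\mathtt{Test}(u,t)$ and $\mathtt{Test}(v,s)$". Run the two tests of each conjunction in parallel, and stop at the first negative answer. The terminals become connected exactly if one conjunction holds.

#### Correctness Analysis

Walks and $\mathtt{Locate}$ never leave a component, so every answer "connected" is right. By Lemma 4.3(a), w.h.p. every answer "not connected" is right as well.

#### Time and Space Analysis

Once $\tau$ is at least four times the volume of the component of $x$, that component has no landmark other than the distinguished port with probability at least $3/4$. Hence $\mathtt{Test}(x,y)$ takes time $\widehat O(v)$, where $v$ is the smaller of the volumes of the components of $x$ and $y$.

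**Insertions that merge components.** Let $D_i$ be the merged component with fewer vertices. Each vertex lies in at most $\log_2n$ of the sets $D_i$, so their volumes sum to $\widetilde O(V)$. The update costs $\widehat O(\operatorname{vol}D_i)$ unless $D_i$ contains $s$ or $t$. That happens at most $2\log_2n$ times and costs $\widehat O(V)$ each time. These insertions therefore cost $\widehat O(V)$ in total.

**Internal insertions.** We first bound a single call to $\mathtt{Collide}$.

**Claim 4.5.** *Let $i\le k$ be internal, with $\operatorname{ov}_i(\tau)\ge n^{-\delta}$ and a component of volume at least $\tau\log n$. Then $\mathtt{Collide}(u_i,v_i,\tau)$ takes time $\widehat O\bigl(\tau\sqrt{\min\{n_k,V/\tau\}}\bigr)$ in the table version, and $\widehat O\bigl(V\Delta_i(\tau)+\sqrt{V\tau}\bigr)$ in the small-space version.*

*Proof.* By Chebyshev's inequality, with probability $1-o(1)$ the component has between $1$ and $N=2V/\tau$ landmarks. Fix such a draw that satisfies Lemma 4.3.

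Let $p,p'$ be the distributions of the landmark returned by a sample from $u_i$ and from $v_i$. The cutoff and the generator of Fact 2.2 change them by a negligible $n^{-c}$, which we ignore. The common part of the two walks is treated identically by $\mathtt{Locate}$, so
$$\sum_z\min\{p(z),p'(z)\}\ge n^{-\delta}/2. \tag{3}$$
The landmarks belong to at most $\min\{2n_k,N\}$ vertices. By the birthday bound applied to the common part, $\widehat O(\sqrt{\min\{n_k,N\}})$ samples suffice with constant probability. This proves the first bound.

For the second bound, (3) and Cauchy–Schwarz give $\langle p,p'\rangle\ge n^{-2\delta}/(4N)$. Before $\mathtt{Locate}$ is applied, the two distributions on ports have squared $\ell_2$ distance $\Delta_i^2/\tau$. The matrix of $\mathtt{Locate}$ has row sums at most $1$ and column sums $\widehat O(\tau)$, so its operator norm is $\widehat O(\sqrt\tau)$. Thus $\|p-p'\|_2=\widehat O(\Delta_i)$.

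In Lemma 4.4 we have $g=\langle p,p'\rangle/2$ and $a=\|p-p'\|_2^2/4+\langle p,p'\rangle$, up to negligible terms. Hence $\sqrt a/g=\widehat O(N\Delta_i+\sqrt N)$. Each evaluation costs $\widehat O(\tau)$. ∎

*Proof of Theorem 3.* For internal $i$, let $\tau_i$ be the least power of two with $\operatorname{ov}_i(\tau_i)\ge n^{-\delta}$ or $\tau_i\ge V$. If the component has volume below $\tau_i\log n$, then $\mathtt{Test}$ ends in time $\widehat O(\tau_i)$. Otherwise Claim 4.5 applies. In both cases the cost is
$$\widehat O\bigl(\min\{\tau_i\sqrt{n_k},\ \sqrt{\tau_iV}\}\bigr).$$
For $\tau>1$, Lemma 4.1 applied to $\tau/2$ bounds the number of insertions with $\tau_i=\tau$. Together they cost
$$\widehat O\Bigl(\frac V\tau\cdot\tau\sqrt{n_k}+\sqrt{\frac{n_kV}\tau}\cdot\sqrt{\tau V}\Bigr)=\widehat O(V\sqrt{n_k}).$$
There are $O(\log n)$ values of $\tau$. The insertions with $\tau_i=1$ cost $\widehat O(k\sqrt{n_k})$. Since $V\le4\Lambda k$, the total is $\widehat O(k\Lambda\sqrt{n_k})$. The temporary space is $\widehat O(\sqrt n)$. Take $\delta$ small in terms of $\varepsilon$. ∎

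*Proof of Theorem 2.* Let $\tau$ be the least power of two with $\tau\ge\Lambda\nu^{2/3}$. We split the internal insertions into three groups.

- If the component has volume below $\tau\log n$, then $\mathtt{Test}$ takes time $\widehat O(\Lambda\nu^{2/3})$.
- By Lemma 4.1, $\widehat O(\nu^{2/3})$ insertions have overlap below $n^{-\delta}$. For each of them $\mathtt{Test}$ takes time $\widehat O(V)$, for a total of $\widehat O(k\Lambda\nu^{2/3})$.
- By Claim 4.5 and Lemma 4.2, the remaining insertions cost $\widehat O\bigl(Vk\nu^{-1/6}+k\sqrt{V\tau}\bigr)=\widehat O(k\Lambda\nu^{5/6})$.

The total time is $\widehat O(k\Lambda\nu^{5/6})$, and the space is $\widehat O(1)$. Take $\delta$ small in terms of $\varepsilon$. ∎

### 4.2 Overlap of the Walks

We prove Lemma 4.1. Fix $R\ge1$. Call an internal insertion $i\le k$ *bad* if $R_i\le R$ and $\operatorname{ov}_i(\tau)<n^{-\delta}$. We show that at most $n^\delta RV/\tau$ insertions are bad. By Fact 2.1, only $\widetilde O(n_k/R)$ insertions have $R_i>R$. The lemma then follows with $R=\max\{1,\sqrt{n_k\tau/V}\}$.

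**The potential.** Put
$$q=\lceil28/\delta\rceil,\qquad\theta=n^{-3},\qquad\eta=n^{-\delta/2},\qquad\zeta=n^{\delta/4}.$$
We use nonnegative diagonal matrices $\omega$ and $\xi$, with $\operatorname{tr}\omega\le n^2$. The weight $\omega$ will be placed on endpoints of bad insertions. The matrix $\xi$ kills the walk where it is too concentrated. Both are used only in the analysis. Define
$$H=(A+\xi)^{-1},\qquad M_j=H(\omega H)^{j-1},\qquad \Phi=\operatorname{tr}\bigl((\omega H)^q\bigr),$$
$$\Psi(A,\omega)=\min_{\xi\ge0}\ \bigl\{\Phi+q\theta\operatorname{tr}\xi\bigr\}.$$
The minimum is attained, and $0\preceq H\preceq\tau I$. Differentiation gives
$$\frac{\partial\Phi}{\partial\xi(x)}=-qM_{q+1}(x,x),\qquad \frac{\partial\Phi}{\partial\omega(x)}=qM_q(x,x).$$
In particular, every minimizer satisfies
$$M_{q+1}(x,x)\le\theta\quad\text{for all }x. \tag{4}$$

Let $(\kappa,\phi)$ range over an orthonormal eigensystem of $H^{1/2}\omega H^{1/2}$, and put $\psi=H^{1/2}\phi$. Then $0\le\kappa\le n^5$ and
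$$M_j=\sum\kappa^{j-1}\psi\psi^\top. \tag{5}$$

**Claim 4.6.** *If $M_{q+1}(u,v)\ge\eta\theta/4$ at a minimizer, then $\sum_x\min\{\mu_u(x),\mu_v(x)\}\ge n^{-\delta}$.*

*Proof.* Write $\operatorname{ov}$ for this overlap. For $\lambda>0$, let $H_\lambda=(A+\xi+\lambda\omega)^{-1}$ and
$$N_j=H_\lambda(\lambda\omega H_\lambda)^{j-1}=\sum\frac{(\lambda\kappa)^{j-1}}{(1+\lambda\kappa)^j}\,\psi\psi^\top .$$
Then $N_{q+1}\preceq\lambda^qM_{q+1}$. By (4), all entries of $N_{q+1}$ lie in $[0,\lambda^q\theta]$.

The identity $\Gamma=H_\lambda+H_\lambda(\xi+\lambda\omega)\Gamma$ gives $\Gamma\ge H_\lambda\lambda\omega\Gamma$ entrywise. Iterating this $q+1$ times yields
$$\mu_u\ge\sum_xN_{q+1}(u,x)\,\lambda\omega(x)\,\mu_x,$$
and likewise for $v$. Each $\mu_x$ has mass $1$, so
$$\operatorname{ov}\ \ge\ \sum_x\lambda\omega(x)\min\{N_{q+1}(u,x),N_{q+1}(v,x)\}\ \ge\ \frac{N_{2q+2}(u,v)}{\lambda^q\theta}. \tag{6}$$

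Substituting $y=\lambda\kappa$ in each spectral term gives
$$\int_0^\infty\frac{N_{2q+2}(u,v)}{\lambda^q}\,\frac{d\lambda}\lambda=c_qM_{q+1}(u,v),\qquad c_q=\int_0^\infty\frac{y^q\,dy}{(1+y)^{2q+2}}>0 .$$
We have $N_{2q+2}\preceq n^3\min\{1,(\lambda n^5)^{2q+1}\}I$. So the ranges $\lambda>n$ and $\lambda<n^{-11}$ contribute $O(n^{-25})$. By (6), the remaining range contributes at most $12\theta\ln n\cdot\operatorname{ov}$. Hence $\operatorname{ov}=\Omega(\eta/\log n)\ge n^{-\delta}$. ∎

**Claim 4.7.** *Replacing $A$ by $A'\succeq A+bb^\top$ lowers $\Psi$ by at least $b^\top M_{q+1}b/(1+b^\top Hb)$, where $H$ and $M_{q+1}$ are taken at any minimizer for $A$.*

*Proof.* Keep $\xi$ fixed. As $\Phi$ is nonincreasing in $A$, we may assume $A'=A+bb^\top$. By the Sherman–Morrison formula, $K=\omega^{1/2}H\omega^{1/2}$ becomes
$$K'=K-zz^\top,\qquad z=\frac{\omega^{1/2}Hb}{\sqrt{1+b^\top Hb}} .$$
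Since $K\succeq K'\succeq0$, Jensen's inequality in an eigenbasis of $K'$ gives $\operatorname{tr}(K^{q-1}K')\ge\operatorname{tr}(K'^q)$. Therefore
$$\operatorname{tr}(K^q)-\operatorname{tr}(K'^q)\ge z^\top K^{q-1}z=\frac{b^\top M_{q+1}b}{1+b^\top Hb}.\qquad∎$$

**Counting the bad insertions.** We follow the insertions in order, starting from $\omega=0$ and $\Psi=0$. By (1) and Claim 4.7, no insertion raises $\Psi$.

Put $\gamma=1/(16qR\zeta)$. Just before each bad insertion $uv$, we raise $\omega(u)$ by up to $\gamma$, in small equal increments. Before each increment we take a minimizer, and we *stop early* if it has $M_{q+1}(u,u)\ge\eta\theta$.

Whenever an increment is made, (5) and Hölder's inequality give
$$M_q(u,u)\le M_{q+1}(u,u)^{1-1/q}M_1(u,u)^{1/q}\le\eta\theta\Bigl(\frac{\tau}{\eta\theta}\Bigr)^{1/q}\le\eta\theta\zeta .$$
The second derivative of $\Phi$ in $\omega(u)$ is bounded uniformly in $\xi$. So, if the increments are small enough, $\Psi$ rises by at most $2q\eta\theta\zeta$ per unit of added weight. This is at most $\eta\theta/(8R)$ per bad insertion.

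Suppose we stop early. Since the insertion is bad, Claim 4.6 gives $M_{q+1}(u,v)<\eta\theta/4$. Its vector $b$ therefore satisfies $b^\top M_{q+1}b\ge\eta\theta/2$. Also $b^\top Hb\le R$. By Claim 4.7, the insertion lowers $\Psi$ by at least $\eta\theta/(4R)$.

Because $\Psi\ge0$, at most half of the bad insertions stop early. If there are $h$ bad insertions, then at the end
$$\operatorname{tr}\omega\ge\gamma h/2,\qquad\Psi\le2q\eta\theta\zeta\operatorname{tr}\omega\le q\theta\operatorname{tr}\omega .$$
So a final minimizer has $\operatorname{tr}\xi\le\operatorname{tr}\omega$ and $\Phi\le q/n$.

On the other hand, the Rayleigh quotient of the all-ones vector shows that $\omega H$ has an eigenvalue of at least
$$\frac{\operatorname{tr}\omega}{V/\tau+\operatorname{tr}\xi}.$$
If $\operatorname{tr}\omega\ge V/\tau$, this gives $\Phi\ge2^{-q}>q/n$, a contradiction. Hence $\operatorname{tr}\omega<V/\tau$, and
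$$h\le32q\zeta RV/\tau\le n^\delta RV/\tau.\qquad∎$$

### 4.3 Differences of the Walks

We prove Lemma 4.2. Put $\tau_0=\tau/\Lambda$ and $\ell=\lceil\sqrt{\tau_0}\rceil$. In both models, a component of volume at least $\tau$ has at least $\ell$ vertices.

Let $x$ lie in such a component, and take a connected set of $\ell$ vertices that contains $x$. For any $f$, comparing $f(x)$ with the value of least magnitude on this set gives
$$|f(x)|\le\|f\|_2/\sqrt\ell+\sqrt{\ell\,\mathcal E(f)}.$$
Since $f^\top Af\ge\mathcal E(f)+\|f\|_2^2/\tau_0$, Cauchy–Schwarz yields
$$\Gamma(x,x)=\max_f\frac{f(x)^2}{f^\top Af}\le\frac{\tau_0}\ell+\ell\le3\sqrt{\tau_0}.$$

For internal $i$, put $w_i=\Gamma_{i-1}b_i$. This vector is supported on the component of the insertion. By (1) and Sherman–Morrison, the insertion lowers $\Gamma(x,x)$ by at least $w_i(x)^2/(1+R_i)$, and no insertion raises it.

Telescope from the first time that the component of $x$ has volume at least $\tau$. For the insertions in the lemma, this gives $\sum_iw_i(x)^2/(1+R_i)\le3\sqrt{\tau_0}$. Summing over $x$ with the final weights $\pi(x)/\tau$,
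$$\sum_i\frac{\Delta_i^2}{1+R_i}\le\frac{3V\sqrt{\tau_0}}{\tau}\le\frac{12k}{\sqrt{\tau_0}}.$$
Fact 2.1 gives $\sum_i(1+R_i)=\widetilde O(k)$, and Cauchy–Schwarz completes the proof. ∎

### 4.4 Locating Landmarks

We prove Lemma 4.3. Put $J=\lceil4/\delta\rceil$, and let $K$ be the least power of two with $K^J\ge\tau$. Then $K\le n^\delta$ and $K^J=O(\tau)$.

Let $Z_0$ be the set of all ports. The set $Z_j$ keeps the distinguished port, and it keeps each other element of $Z_{j-1}$ with probability $1/K$. We use a fresh $O(\log n)$-wise independent hash function for each $j$. Thus any fixed set of $CK\log n$ elements of $Z_{j-1}$ meets $Z_j$ w.h.p. [SSS95]. The landmarks are the elements of $Z_J$.

A *class* of $Z_j$ is its intersection with the ports of one component. We construct symmetric Markov chains $P_j$ on $Z_j$ that preserve classes. Each will be *$\beta$-connected* for some $\beta=n^{o(1)}$. This means that the transition probabilities across every nontrivial cut of a class sum to at least $1/\beta$.

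**The first chain.** From a port of $x$, with probability $1/2$ move to a uniform port of $x$. Otherwise, follow a uniform port of $x$ and move to a uniform port of the vertex reached. This chain $P_0$ is symmetric.

A cut that splits the ports of some vertex has weight at least $1/4$. Every other cut is crossed by an edge and has weight at least $1/2$. So $P_0$ is $4$-connected.

We now construct $P_j$ from a $\beta$-connected chain $P=P_{j-1}$, in three steps.

**Step 1: a sparse random graph.** Put $\lambda=C\beta\log n$. Form a graph $\mathcal G$ on $Z_{j-1}$ by joining $x\neq y$ whenever an independent Poisson variable of mean $\lambda P(x,y)$ is positive.

With high probability all degrees are at most $2\lambda$, and every class is connected. To see the latter, split the sampling into $C\log n$ rounds of rate $\beta$. In each round, every component that is not a whole class gains an outgoing edge with probability at least $1-1/e$. So the expected number of such components shrinks by a constant factor per round.

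We generate $\mathcal G$ lazily. When the neighbors of $x$ are first requested, we sample a Poisson$(\lambda)$ number of $P$-steps from $x$. We discard those that end at $x$ or at a previously queried vertex, and we add the stored edges from previously queried vertices. This gives exactly the distribution of $\mathcal G$.

**Step 2: shortcuts.** Let $D=\lceil\max\{2\lambda+1,\,2^{\sqrt{\log n}}\}\rceil$. Let $m\ge1$ be least with $D^m\ge CK\log n$, so that $m=O(\sqrt{\log n})$.

Let $N_h(x)$ consist of the first $D^h$ vertices found by breadth-first search from $x$ in $\mathcal G$, scanning neighbors in sorted order. If the component of $x$ is smaller, $N_h(x)$ is that component. Define a symmetric chain by
$$Q(x,y)=\sum_{h=1}^mD^{-2h}\,\mathbf 1[\,y\in N_h(x)\text{ and }x\in N_h(y)\,]\qquad(x\neq y),$$
with the remaining probability on staying at $x$.

To make a step, choose level $h$ with probability $D^{-h}$. Then choose one of $D^h$ slots for an element $y$ of $N_h(x)$, and move to $y$ if $x\in N_h(y)$. A step makes $O(m)$ neighborhood queries in expectation and never more than $2D^m$.

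Below, distances and closed balls $B(x,r)$ refer to $\mathcal G$, and $\mathcal E$ refers to the weights $Q$.

**Claim 4.8.** *Suppose that all degrees in $\mathcal G$ are below $D$ and that $\mathcal E(f)\le1$. Let $0\le h\le m$. If $\operatorname{dist}(x,y)=r+1$ and $|B(x,r)|\le D^h$, then*
$$|f(x)-f(y)|\le\rho_h:=D(C\log n)^h .$$
*In particular, this bound holds for every $y\in N_h(x)$.*

*Proof.* Adjacent vertices have $Q(x,y)\ge D^{-2}$, which settles $h=0$.

For $h\ge1$, we move along a shortest path from $x$ to $y$. Suppose the current vertex $z$ has slack $\sigma=r-\operatorname{dist}(x,z)\ge5$. Put $b=\lfloor\sigma/5\rfloor$, and let $z'$ be $b$ steps further along the path. We claim that $|f(z)-f(z')|\le4\rho_{h-1}$.

If $B(z,b)$ or $B(z',b)$ has at most $D^{h-1}$ vertices, this follows by induction. Otherwise $N_{h-1}(z)\subseteq B(z,b)$ and $N_{h-1}(z')\subseteq B(z',b)$, and both sets have exactly $D^{h-1}$ elements.

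Take any $p\in N_{h-1}(z)$ and $p'\in N_{h-1}(z')$. They are within distance $3b$ of each other. Their balls of radius $3b$ lie in $B(z,5b)\subseteq B(x,r)$, so they have at most $D^h$ vertices. Hence $p=p'$ or $Q(p,p')\ge D^{-2h}$.

There are $D^{2h-2}$ such ordered pairs, so one of them has $(f(p)-f(p'))^2\le2D^2$. Applying the induction hypothesis to $(z,p)$ and $(z',p')$ gives
$$|f(z)-f(z')|\le2\rho_{h-1}+\sqrt2\,D\le4\rho_{h-1}.$$

Each move reduces the slack by at least a tenth. After $O(\log n)$ moves, at most five edges remain. Summing the differences proves the claim. ∎

**Step 3: the next chain.** Put $\rho=\rho_m^2=n^{o(1)}$ and $T=\lceil C^3K\rho\log^2n\rceil$. Over the joint choice of $\mathcal G$, the hash function for $Z_j$, and the walk, the following hold w.h.p. in every class that meets $Z_j$.

1. The class is connected in $\mathcal G$, with degrees below $D$.
2. Every $N_m(x)$ meets $Z_j$. By Claim 4.8, every vertex is then within resistance $\rho$ of a vertex of $Z_j$.
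3. A $Q$-walk from any given vertex reaches $Z_j$ in fewer than $T$ steps.

For the third property, note that the trajectory is independent of the hash function. So it visits at most $CK\log n$ distinct vertices before reaching $Z_j$. Once a vertex is reached, the number of visits to it is geometric, with mean equal to its resistance to $Z_j$. This mean is at most $\rho$, so w.h.p. no vertex is visited more than $C\rho\log n$ times.

By Markov's inequality, w.h.p. the hash function is such that these properties hold w.h.p. over $\mathcal G$ and the walk. Fix such a function.

A step of $P_j$ from $x\in Z_j$ draws a fresh $\mathcal G$ and runs $Q$ until it first returns to $Z_j$. If this takes more than $T$ steps, the chain stays at $x$. Reversing paths shows that $P_j$ is symmetric.

Consider a cut of a class of $Z_j$, and a graph $\mathcal G$ with properties 1 and 2. Without the time limit, the weight of the cut is the minimum of $\mathcal E(f)$ over extensions $f$ of its indicator function. Assign to each vertex a representative in $Z_j$ within resistance $\rho$, with vertices of $Z_j$ representing themselves. Some edge of $\mathcal G$ has representatives on opposite sides of the cut. Hence $1\le3\sqrt{\rho\,\mathcal E(f)}$.

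By property 3, the time limit removes only negligible weight. So $P_j$ is $10\rho$-connected.

By a Chernoff bound, one step of $P_j$ makes $O(T\log n)$ neighborhood queries w.h.p. It therefore uses $Kn^{o(1)}$ steps of $P_{j-1}$ and $Kn^{o(1)}$ additional time and space. Since $J$ is constant, all these overheads remain $n^{o(1)}$ at every level.

**The procedure.** For $j=1,\dots,J$, $\mathtt{Locate}$ draws a fresh $\mathcal G$ at level $j$ and runs $Q$ from the current port until it lies in $Z_j$. It returns $\mathsf{LandmarkFree}$ if a stage exceeds its $T$ steps, or if the high-probability bounds on time and space are exceeded.

The time is $K^Jn^{o(1)}=\widehat O(\tau)$, and the space is $Kn^{o(1)}=\widehat O(1)$. Property 3 gives (a). Since $Q$ is doubly stochastic, the matrix of each stage has column sums at most $T+1=Kn^{o(1)}$. Multiplying over the $J$ stages gives (b). ∎

### 4.5 Finding Collisions

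We prove Lemma 4.4. Let $K$ be a power of two of order $n^\delta$. We define a boosting step that turns $F$ into a new function $F'$.

Draw a $4K$-wise independent hash function that assigns to each value a uniform seed and an independent flag, set with probability $1/K$. The *trail* of a seed evaluates $F$, passes to the seed assigned to the result, and repeats. It ends at the first flagged value or after $K$ evaluations.

The value of $F'$ is the flagged value, or a tagged copy of the initial seed if there is none. A pair is useful for $F'$ if its $F'$-values agree and the seeds at which its two trails first meet are useful for $F$. Let $a',g'$ be the two probabilities for $F'$. They depend on the hash function.

**Claim 4.9.** *There are absolute constants $c_0,c_1>0$ such that $K^2a\le c_0$ implies $\mathbb E[g'/\sqrt{a'}]\ge c_1Kg/\sqrt a$.*

*Proof.* We expose four trails from independent seeds, so we may treat the hash function as fully random. Let $r$ be the distribution of the values of $F$. Then $\|r\|_2^2=a$ and $\|r\|_\infty\le\sqrt a$.

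For $i,j\le K/2$, let $E_{ij}$ be the following event for the first two trails:

- the $i$th seed of the first and the $j$th seed of the second form a useful pair;
- their common continuation reaches a flagged value within $K/2$ further steps;
- no other values coincide.

Condition on a useful pair with value $y$. The at most $2K$ other values can be generated as independent samples from $r$. They collide with each other or with $y$ with probability $O(K^2a+K\sqrt a)$, which is at most $1/2$ for small $c_0$. The flags then fall as required with constant probability. Thus $\Pr[E_{ij}]=\Omega(g)$. These events are disjoint, so their union $E$ has probability $\Omega(K^2g)$.

Let $Y$ be the set of values on the first two trails. Conditioning on an event of constant probability changes expectations by at most a constant factor. Hence
$$\mathbb E[r(Y)^2\mid E_{ij}]=O\bigl(a+K^2a^2+Ka^{3/2}\bigr)=O(a).$$

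On $E$, any trail that meets $Y$ stays in $Y$. The third and fourth trails each draw at most $K$ fresh samples. Their $F'$-values can agree only if these two sets of samples intersect, or if both sets meet $Y$. Therefore
$$\mathbb E[a'\mid E]\le K^2a+K^2\,\mathbb E[r(Y)^2\mid E]=O(K^2a).$$
On $E$ the first two seeds are useful for $F'$. Jensen's inequality now gives
$$\mathbb E\Bigl[\frac{g'}{\sqrt{a'}}\Bigr]\ge\frac{\Pr[E]}{\sqrt{\mathbb E[a'\mid E]}}=\Omega\Bigl(\frac{Kg}{\sqrt a}\Bigr).\qquad∎$$

Apply the boosting step repeatedly, with independent hash functions, to obtain $F_0=F,F_1,\dots,F_J$. Here $J$ is a constant with $(c_1K)^J\ge2n^{10}$. Put $e_j=g_j/\sqrt{a_j}$. Then $e_j\le1$ and $e_0\ge n^{-10}$.

Let $j^*$ be the first index with $K^2a_j>c_0$, or $J$ if there is none. By Claim 4.9,
$$\mathbb E\bigl[e_{j^*}/(c_1K)^{j^*}\bigr]\ge e_0 .$$
The event $j^*=J$ contributes at most $e_0/2$. So some $j<J$ has $\mathbb E[e_j\mathbf 1_{j^*=j}]=\Omega(K^je_0)$. On that event $g_j\ge\sqrt{c_0}\,e_j/K$, and hence $\mathbb E[g_j]=\Omega(K^{j-1}e_0)$.

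A *trial at level $j$* draws $j$ hash functions and two seeds, and tests whether the seeds are useful for $F_j$. If they are, it traces the collision down to a useful pair for $F$. A trial takes time $\widehat O(K^jT)$ and space $\widehat O(1)$, and it succeeds with probability $\mathbb E[g_j]$.

We repeat trials at all $J$ levels in parallel. The expected time is $\widehat O(T/e_0)=\widehat O(T\sqrt a/g)$. ∎

## A Related Work

**The dynamic model.** The model, the double-cover construction, the charging of merges to the smaller component, and Fact 2.1 are taken from [AHKNV26]. We know of no other bounds for this problem in this model.

**Memory and random samples.** Section 3 applies the chain rule to randomly chosen coordinates. This resembles proofs of the streaming switching lemma [Din20, SOS20].

**Colliding walks.** Birthday arguments for random walks appear in property testing [GR99, CGRSSS14] and in local algorithms for spanning trees [PW26]. Those analyses concern a static graph. Lemma 4.1 instead examines each edge in the graph that preceded its insertion. Its potential is inspired by the traces of resolvent powers used in spectral sparsification [BSS12, ALO15].

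**Landmarks.** Landmarks for small-space connectivity go back to Broder et al. [BKRU94]. Section 4.4 also uses edge sampling in the manner of Karger [Kar99], and the description of a Schur complement by random walks, as in [DGGP18].

**Collisions in small space.** Section 4.5 uses the distinguished points of van Oorschot and Wiener [OW99]. Low-space collision search was developed further by Beame, Clifford and Machmouchi [BCM13]. The idea of stacking hash functions of limited independence is due to Chen, Jin, Williams and Wu [CJWW22], and was simplified by Lyu and Zhu [LZ23]. Lemma 4.4 is a variant of their method that admits a short proof because we can afford $n^{O(\delta)}$ space.
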